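\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\CC}{\mathfrak{C}}

\begin{document}
\title{Growth of concordance invariants from higher order covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The correction terms of the $q$-fold cyclic branched covers of a knot define Jabuka's smooth concordance homomorphisms $\delta_q$. We show that $\delta_q(K)=O(q)$ for every knot, and that $\delta_q(K)=q\rho(K)+O(1)$ if the Alexander polynomial has no root on the unit circle. In general there is no growth rate: for every prime $p$, the sequences $\delta_{p^n}(K)/p^n$ of topologically slice knots span an infinite dimensional space modulo sequences tending to zero. It follows that the kernel of the map from Kawauchi's smooth $\widetilde H$-cobordism group to the topological one has infinite rank. A main tool is an extension of the Ozsv\'ath--Szab\'o inequality to indefinite surgery traces.
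\end{abstract}
\maketitle

\section{Introduction}
A knot $K\subset S^3$ determines an infinite family of $3$-manifolds, its cyclic branched covers $Y_n(K)$. Those of prime power order bound rational homology balls when $K$ is slice, and so the correction terms of Ozsv\'ath and Szab\'o \cite{OS1} can be brought to bear on the smooth concordance group $\mathcal C$. C. Manolescu and B. Owens \cite{MOw} did this for the double cover, and S. Jabuka \cite{J} for all prime powers.

\begin{definition}
If $Y_n(K)$ is a rational homology sphere, set $\delta_n(K)=2d(Y_n(K),\s_0)$, where $\s_0$ is the canonical spin$^c$-structure (see section \ref{spinc}).
\end{definition}

Throughout, $q$ denotes a prime power. Jabuka proved that each $\delta_q:\mathcal C\to\Z$ is a homomorphism, and that $\bigoplus_n\delta_{p^n}$ has infinite rank for odd primes $p$. Individual covers have since been put to many uses, see for example \cite{LMP,GP}. The present article concerns the sequence $\delta_q(K)$ as a whole.

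The classical invariants of $Y_q(K)$ have growth rates. The sum of the Tristram-Levine signatures over the $q$-th roots of unity, divided by $q$, tends to the integral of the signature function. The numbers $\frac1q\log|H_1(Y_q(K))|$ tend to the logarithm of the Mahler measure of the Alexander polynomial $\Delta_K$ \cite{GS}. Under a regularity hypothesis, the growth rate of the Casson-Walker invariant was computed by S. Garoufalidis and A. Kricker \cite{GK}. It is natural to expect that $\delta_q(K)/q$ converges too, to a smooth counterpart of the $L^2$-signature. Our main result is that this holds in a strong form when $\Delta_K$ has no root on the unit circle, and fails badly in general.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every knot $K$ there is a constant $C$ with $|\delta_q(K)|\le Cq$ for all $q$.
\item If $\Delta_K$ has no root on the unit circle, there are real numbers $\rho(K)$ and $C$ such that
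$$|\delta_n(K)-n\rho(K)|\le C\qquad\text{for all }n\ge1.$$
The invariant $\rho$ is a homomorphism on the subgroup of $\mathcal C$ formed by such knots. It is nonzero on some knots with $\Delta_K=1$.
\item Let $p$ be any prime. As $K$ ranges over the topologically slice knots, the sequences $(\delta_{p^n}(K)/p^n)_{n\geq 1}$ span an infinite dimensional real vector space modulo the sequences tending to zero. In particular, they need not converge.
\end{enumerate}
\end{theorem}

The large $q$ behavior of $\delta_q$ is invariant under a relation weaker than concordance. The manifold $S^3_0(K)$ is called \emph{null $\widetilde H$-cobordant} if it bounds a compact oriented $4$-manifold over which its infinite cyclic cover extends to a connected cover with finite dimensional rational homology. A. Kawauchi \cite{Kaw} introduced the corresponding cobordism group $\Omega$ of homology $S^1\times S^2$'s, and the homomorphism $\mathcal C\to\Omega$ given by $0$-surgery. Let $\Omega^{top}$ be its analogue in the topological category.

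\begin{corollary}\label{kaw}
The kernel of $\Omega\to\Omega^{top}$ contains $\Z^\infty$.
\end{corollary}

S. Kang, J. Park and M. Taniguchi \cite{KPT} have recently studied $\widetilde H$-cobordism by means of real Seiberg-Witten theory. Our argument uses ordinary correction terms, and we make no priority claim for the nontriviality of this kernel.

The traces of the surgeries which produce $Y_q(K)$ are usually indefinite, so the inequality of \cite{OS1} does not apply to them. Theorem \ref{ineq} is a substitute for it, with an error that is linear in the size of the surgery diagram and independent of the framings. Its proof rests on the link surgery formula \cite{MO}, viewed as a complex spread over a cubical lattice in the manner of \cite{Ne,OSS}. The affine subspaces in its statement are modeled on the cycles with which C. Viterbo \cite{V} selects critical values of generating functions. Linking numbers between lifts of a curve were used to estimate $\delta_q$ in \cite{LMP}, under a sign condition on all of them. We only require a condition on a subset of the lifts, and exploit its dependence on $q$.

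\subsection{Examples}
Let $T_{(a,b)}$ denote the $(a,b)$ torus knot. Part 3 of theorem \ref{main} comes from the following family.

\begin{example}\label{ex1}
Let $a,b\ge3$ be coprime and let $\epsilon>0$. There are a topologically slice knot $K$ with $\Delta_K=\Delta_{T_{(a,b)}}^4$ and an integer $N>0$ with the following property. For all large $q$, the number $\gamma_q=-\delta_q(K)/(4Nq)$ lies in $[-\epsilon,1+\epsilon]$, and
$$|\gamma_q|\le\epsilon\ \text{ if } q\equiv1 \pmod{ab},\qquad |\gamma_q-1|\le\epsilon\ \text{ if } q\equiv-1\pmod{ab}.$$
\end{example}

\begin{example}\label{ex2}
For $(a,b)=(3,5)$ the same knot detects the Jacobi symbol. For large $q$ prime to $15$, we have $|\gamma_q|\le\epsilon$ if $\left(\frac q{15}\right)=1$ and $|\gamma_q-1|\le\epsilon$ if $\left(\frac q{15}\right)=-1$. Thus $\delta_q(K)/q$ also fails to converge along the primes.
\end{example}

\begin{remark}
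We do not determine exactly which Alexander polynomials force convergence. For instance, the case $\Delta_K=t-1+t^{-1}$ is left open.
\end{remark}

\subsection{Organization}
Sections \ref{spinc} and \ref{background} set up spin$^c$-structures and the necessary Heegaard Floer theory. Section \ref{inequality} proves the inequality and part 1 of theorem \ref{main}. Section \ref{growth} proves the estimate in part 2. The examples occupy sections \ref{part1} and \ref{part2}. Section \ref{independence} deduces part 3 and corollary \ref{kaw}.

\section{Spin$^c$-structures}\label{spinc}
\subsection{Spin$^c$-structures on surgeries}
Let $L\subset S^3$ be an oriented framed link with $\ell$ components and nondegenerate linking matrix $\Lambda$. Let $Y$ be the result of surgery, and $b^+(\Lambda)$ the number of positive eigenvalues of $\Lambda$. Spin$^c$-structures on the trace correspond to characteristic vectors, which we write as $2\Lambda\xi$ with $\xi\in\Q^\ell$. Those restricting to a given $\s\in Spin^c(Y)$ form a coset $\Gamma$ of $\Z^\ell$. The quadratic form
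$$w(\xi)=-\tfrac12\,\xi^T\Lambda\xi$$
equals $-c_1^2/8$ on $\Gamma$, and is constant modulo $1$ there.

Decompose $\R^\ell$ into unit cubes with vertices $\Gamma$. The word \emph{cube} will mean a closed cell $\square$ of any dimension, and $w(\square)$ is the maximum of $w$ on its vertices. Let $\chi:\R^\ell\to\R$ agree with $w$ on $\Gamma$ and be affine in each variable separately on every cube. With $\beta(s)=\{s\}(1-\{s\})$, where $\{s\}$ is the fractional part, and with any $\gamma\in\Gamma$, we have
\begin{equation}\label{chi}
\chi(\xi)=w(\xi)-\tfrac12\sum_i\Lambda_{ii}\,\beta(\xi_i-\gamma_i).
\end{equation}

\subsection{Spin$^c$-structures on branched covers}
Suppose that $Y_n(K)$ is a rational homology sphere. Jabuka's canonical structure $\s_0$ is the unique extension of the pull-back of the spin$^c$-structure on the exterior of $K$. It is invariant under the deck transformation $t$. This characterizes it, since $t-1$ is an automorphism of $H_1(Y_n(K))$.

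We use two descriptions of $Y_n(K)$. First, let $F$ be a Seifert surface and let $X_n$ be the $n$-fold cover of $B^4$ branched along the pushed-in $F$. It is obtained from $F\times D^2$ by choosing disjoint arcs $I_1,\dots,I_n\subset\partial D^2$ and attaching a $4$-ball along each $F\times I_i$, which is identified with a bicollar of $F$ in $S^3$. It has a unique spin-structure \cite{Kau,J}. Being invariant, this restricts to $\s_0$.

Second, $K$ is the image of an unknot $O$ under surgery on a link $\bar L\subset S^3-O$ whose components have linking number zero with $O$. Then $Y_q(K)$ is surgery on the preimage of $\bar L$ in $Y_q(O)=S^3$. This link has $O(q)$ components and crossings, and bounded framings. If the framings are even, the coset $\Gamma=\Z^\ell$ is invariant and so represents $\s_0$.

\section{Background material}\label{background}
All Floer groups have coefficients in $\F=\Z/2$, and the generator of $HF^-(S^3)$ has degree zero. Thus $d(Y,\s)$ is the top degree of an element of $HF^-(Y,\s)$ which is not $U$-torsion.

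\subsection{Correction terms}
\begin{theorem}\label{dprops}
Let $Y$ be a rational homology sphere.
\begin{enumerate}
\item \cite{OS1} The invariant $d$ is additive, and $d(-Y,\s)=-d(Y,\s)$.
\item \cite{OS1} If $(W,\t)$ is a negative definite cobordism from $Y$ to a rational homology sphere $Y'$, then $d(Y',\t)-d(Y,\t)\ge(c_1(\t)^2+b_2(W))/4$.
\item \cite[Theorem 4.1]{BG} If $(W,\t)$ is a cobordism with vanishing intersection form from $Y$ to a connected manifold $Y'$ on which $\t$ is torsion, then $|d(Y,\t)|$ is bounded by a constant depending only on $(Y',\t|_{Y'})$.
\end{enumerate}
\end{theorem}
The constant in part 3 comes from the twisted correction terms of $\pm Y'$, by applying the cited theorem to both orientations of $W$.

\subsection{The link surgery formula}
We state the theorem of Manolescu and Ozsv\'ath \cite[Theorem 1.1]{MO} in the notation of section \ref{spinc}. The absolute grading is computed in \cite{Z}. Their summand indexed by a sublink $L-L'$ and the vector $\Lambda(\xi+(\frac12,\dots,\frac12))$ is assigned to the cube with lowest vertex $\xi$ whose edges point in the directions indexed by $L'$. Products are taken in each degree separately.

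\begin{theorem}\label{surgery}
The module $HF^-(Y,\s)$ is the homology of a graded complex $\CC^-=\prod_\square\A^-(\square)$ with the following properties.
\begin{enumerate}
\item The differential maps $\A^-(\square)$ into the sum of the $\A^-(\square')$ with $\square'\subseteq\square$.
\item Let $\square$ have lowest vertex $\xi$, directions $L'$ and center $o$, and put $s=\Lambda o$. Then $\A^-(\square)$ is the generalized Floer complex, in Alexander grading $(s_i)_{i\in L'}$, of a Heegaard diagram for $L'$ which is independent of the framings. It is free over $\F[U_1,\dots,U_\ell]$, and a generator with Maslov grading $M$ and Alexander gradings $A_i$ has degree
$$M-2\sum_{i\in L'}\max(A_i-s_i,0)+\dim\square-2w(\xi)-\tfrac14(3\sigma(\Lambda)+2\ell).$$
\item All $U_i$ induce the same map on $H_*(\A^-(\square))$, which is finitely generated over $\F[U]$, where $U=U_1$. For a vertex this homology is $\F[U]$. The component of the differential from a cube to any codimension one face induces an isomorphism on homology after inverting $U$.
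\end{enumerate}
\end{theorem}

\begin{lemma}\label{support}
There is a universal constant $C$ such that, if $L$ has a diagram with $c$ crossings, then $\widehat{HFL}(L')$ is supported in the range $|M|+\sum_i|A_i|\le C(\ell+c)$ for every sublink $L'$.
\end{lemma}
\begin{proof}
In the skein exact triangle \cite{OS2}, the map between $\widehat{HFK}(L_+)$ and $\widehat{HFK}(L_-)$ preserves both gradings. The third term is a sum of boundedly shifted copies of $\widehat{HFK}(L_0)$. Crossing changes turn any diagram into one of an unlink, so induction on the number of crossings bounds $|M|$ and $|\sum A_i|$ linearly. Reversing the $i$-th component changes the sign of $A_i$ \cite{OS3}. Applying the bound to all orientations therefore bounds $\sum|A_i|$.
\end{proof}

\subsection{Surgeries on knots}
Let $J$ be a framed knot in a rational homology sphere $Y$, with self-linking number $e\in\Q$. Write $\|J\|$ for the Thurston norm of the class in $H^1(Y-J;\Q)$ which takes the value $1$ on the meridian. By Ni's theorem \cite{Ni}, $\widehat{HFK}(Y,J)$ is supported in Alexander gradings $|A|\le g_J=(\|J\|+1)/2$. Consider the usual maps $v$ and $h$ from the subcomplex $\mathsf A_s$ of the knot Floer complex to $CF^-(Y)$. It follows that the kernel and cokernel of $v_*$ are killed by $U^k$ for any integer $k\ge\max(g_J-s,0)$. The same holds for $h_*$ when $k\ge\max(g_J+s,0)$.

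The next lemma is a version of J. Rasmussen's genus bound \cite{Ra}.

\begin{lemma}\label{onestep}
Suppose that $|e|$, $1/|e|$ and $\|J\|$ are at most $B$, and that the trace $W$ of the surgery from $Y$ to $Y'$ has a spin-structure $\t$. Then $|d(Y',\t)-d(Y,\t)|$ is bounded by a constant depending only on $B$.
\end{lemma}
\begin{proof}
After reversing orientations we may assume $e<0$. By the mapping cone formula (\cite[Theorem 6.1]{OS4}, with gradings as in \cite[Theorem 1.1]{HL}), $CF^-(Y',\t)$ is equivalent to a finite truncation of the cone of the maps
$$v:\mathsf A_s\to\mathsf B_s,\qquad h:\mathsf A_s\to\mathsf B_{s+e},\qquad s\in\tfrac e2+e\Z.$$
Here $\mathsf B_s$ corresponds to a spin$^c$-structure on $W$ with $c_1^2=(2s-e)^2/e$. The subcomplex $\mathsf B_{e/2}$ is $CF^-(Y,\t)$, with its grading raised by $1/4$.

The quotient by $\mathsf B_{e/2}$ is filtered by the cones of $v|_{\mathsf A_s}$ for $s>0$ and of $h|_{\mathsf A_s}$ for $s<0$. Those with $|s|\ge g_J$ are acyclic. The number of the others is bounded in terms of $B$, and the homology of each is killed by $U^{2\lceil g_J\rceil}$. So the inclusion of $\mathsf B_{e/2}$ induces a map whose kernel and cokernel are killed by a bounded power of $U$.
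\end{proof}

The following is a variant of a theorem of M. H. Kim and K. Park \cite{KP}.

\begin{lemma}\label{tie}
Let $J\subset S^3$ satisfy $V_0(J)=V_0(-J)=0$. Tying $J$ into a component of a framed link with nondegenerate linking matrix does not change the correction terms of the surgery.
\end{lemma}
\begin{proof}
Let $Y$ and $Y^J$ be the two surgeries. Then $Y^J$ is obtained from $Y$ by replacing a neighborhood of a meridian $\eta$ of the component by the exterior of $J$. Let $Y_j$ be $j$-surgery on $\eta\subset Y$ with $j\gg0$. The reversed trace $W$ from $Y_j$ to $Y$ is negative definite, and its cobordism maps are the maps $v$ by the large surgery formula \cite[Theorem 4.1]{OS4}. Given $\s$, we can thus choose $j$ and an extension $\t$ of $\s$ whose map is an isomorphism. Then equality holds in part 2 of theorem \ref{dprops}.

The boundary of the $2$-handle of $W$ consists of the attaching solid torus and a neighborhood of $\eta$. Replacing the latter by the exterior of $J$ gives $S=S^3_{\pm1/j}(J)$, and $d(S)=0$ by \cite{NW}. Replace the handle by $S\times[0,1]$, attached along the same solid torus. This yields a cobordism from $Y_j\#S$ to $Y^J$ with the same homology and intersection form as $W$. Hence $d(Y^J,\s)\ge d(Y,\s)$. The same argument for $-Y$ gives the opposite inequality.
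\end{proof}

\section{An inequality for indefinite surgeries}\label{inequality}
\begin{theorem}\label{ineq}
There is a universal constant $C$ with the following property. Let $L,\Lambda,Y,\s,\chi$ be as in section \ref{spinc}, and suppose that $L$ has a diagram with $c$ crossings. Then for every affine subspace $\mathcal V\subset\R^\ell$ of dimension $b^+(\Lambda)$,
$$d(Y,\s)\ \ge\ -2\sup_{\mathcal V}\chi-C(\ell+c).$$
\end{theorem}
When $\Lambda$ is negative definite and $\mathcal V$ is a point of $\Gamma$, this is the Ozsv\'ath-Szab\'o inequality up to the error term.

\begin{proof}
We write $\kappa$ for any universal multiple of $\ell+c$. Note that $\sum_{i\ne j}|\Lambda_{ij}|\le c$. Let $S_h$ be the union of the cubes with $w(\square)\le h$. Put $\A^\infty(\square)=U^{-1}\A^-(\square)$ and $\A^+(\square)=\A^\infty(\square)/\A^-(\square)$. For a cubical subcomplex $S$, let $\CC^\circ(S)=\prod_{\square\subset S}\A^\circ(\square)$, where $\circ\in\{-,\infty,+\}$.

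\smallskip
\emph{Step 1: the map $H_g(\CC^-(S_h))\to H_g(\CC^\infty(S_h))$ is onto for $g<-2h-\kappa$.}
In the notation of theorem \ref{surgery}, for $E\subset L'$ the value of $w$ at the vertex $\xi+\sum_{i\in E}e_i$ is within $c$ of $w(\xi)-\sum_{i\in E}s_i$. So $w(\square)$ is within $c$ of $w(\xi)+\sum_{i\in L'}\max(-s_i,0)$. Consequently the degree of a generator of $\A^-(\square)$ satisfies
\begin{equation}\label{degree}
|\deg+2w(\square)|\le|M|+2\sum_i|A_i|+\kappa.
\end{equation}

Filter $\A^-(\square)/(U_1,\dots,U_\ell)$ by $\sum|A_i-s_i|$. The associated graded differential counts disks missing all basepoints. Its homology is $\widehat{HFL}(L')$, tensored with at most $\ell$ copies of $\F_{(0)}\oplus\F_{(-1)}$ for the free basepoints. By lemma \ref{support} and \eqref{degree}, the homology of this quotient vanishes below degree $-2w(\square)-\kappa$.

The same is true of $\A^-(\square)/U$. Indeed its homology is finite dimensional, and dividing by one further variable can only lower the least degree of the homology: a class of least degree is killed by that variable, and so is hit by the connecting map.

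It follows that $U$ is injective on $H_g(\A^+(\square))$ for $g<-2w(\square)-\kappa$. As every class is $U$-torsion, these groups vanish. Filtering by skeleta gives $H_g(\CC^+(S_h))=0$ for $g<-2h-\kappa$, which proves the claim.

\smallskip
\emph{Step 2: up to a fixed degree shift, $H_*(\CC^\infty(S))\cong H_*^{BM}(S)\otimes\F[U^{\pm1}]$, naturally in $S$.}
Here $H^{BM}_*$ is Borel-Moore homology over $\F$, computed from arbitrary sums of cubes. By part 3 of theorem \ref{surgery} we may cancel faces in pairs, one direction at a time. Hence $H_*(\CC^\infty(\square))\cong\F[U^{\pm1}]$ for every cube, and the inclusion of any vertex induces an isomorphism.

We build a homogeneous chain map $\phi$ on cubical chains, with $\phi(\square)\in\CC^\infty(\square)$. Send the vertices to generating cycles of one fixed degree. This extends over the edges. Suppose that $\phi$ is defined on the $(k-1)$-skeleton, with $k\ge2$. For $k$-cubes, the classes $[\phi(\partial\square)]$ lie in groups which are all $0$ or all $\F$, and they form a cocycle on $\R^\ell$. Write it as the coboundary of a cochain $b$. For each $(k-1)$-cube $\square'$ with $b(\square')=1$, add to $\phi(\square')$ a generating cycle of $\CC^\infty(\square')$. The obstruction now vanishes and $\phi$ extends.

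The $\F[U^{\pm1}]$-linear extension of $\phi$ is a quasi-isomorphism on each closed cube. By induction on dimension it is one on each cube relative to its boundary, and hence on every subcomplex.

\smallskip
\emph{Step 3: a cycle.}
We construct a continuous map $R:\R^\ell\to\R^\ell$, preserving each cube, with $R(\xi)\in S_{\chi(\xi)+\kappa}$. Write $\xi_i=k+\tau$, with $k$ an $i$-th coordinate of $\Gamma$ and $0\le\tau\le1$. Let $p_i$ be the slope of $\chi$ at $\xi$ along this unit segment. Set $R(\xi)_i=k+\tau'$, where
$$\tau'=\begin{cases}\max(0,1-p_i(1-\tau))&\text{if }p_i\ge1,\\ \tau&\text{if }|p_i|\le1,\\ \min(1,-p_i\tau)&\text{if }p_i\le-1.\end{cases}$$
The endpoints $\tau=0,1$ are fixed, so $R$ is well defined and continuous. If $v$ is a vertex of the smallest cube containing $R(\xi)$, then $p_i(v_i-\xi_i)\le1$ for all $i$. Therefore
$$w(v)=\chi(\xi)+\sum_ip_i(v_i-\xi_i)-\sum_{i<j}\Lambda_{ij}(v_i-\xi_i)(v_j-\xi_j)\le\chi(\xi)+\ell+c,$$
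as required.

We may assume $\sup_{\mathcal V}\chi<\infty$. Then $R$ maps $\mathcal V$ properly into $S_h$, where $h=\sup_{\mathcal V}\chi+\ell+c$. We claim that the class $\zeta=R_*[\mathcal V]$ is nonzero in $H^{BM}_*(S_{h'})$ for every $h'\ge h$.

Split $\R^\ell=V_+\oplus V_-$ into orthogonal subspaces on which $w$ is positive and negative definite, so that $\dim V_-=\dim\mathcal V$. Since $\chi-w$ is bounded, the projection $\pi$ to $V_-$ is proper on $S_{h'}$ and on $\mathcal V$. Thus $\pi|_{\mathcal V}$ is an affine isomorphism. The map $\pi R|_{\mathcal V}$ lies at bounded distance from it, so $\pi_*\zeta=[V_-]\ne0$.

\smallskip
\emph{Step 4.} By steps 1 and 2, some $\zeta\otimes U^j$ lifts to a cycle $x\in\CC^-(S_h)$ of degree at least $-2h-\kappa$. Suppose that $U^kx$ bounds in $\CC^-$. The Heegaard diagrams have finitely many generators, so \eqref{degree} shows that each degree of $\CC^-$ is supported in some $S_{h'}$. Then $U^kx$ bounds in $\CC^\infty(S_{h'})$, contrary to step 3. So $[x]\in HF^-(Y,\s)$ is not torsion.
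\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part 1]
Apply theorem \ref{ineq} to the lifted surgery description of $Y_q(K)$, with $\mathcal V=V_-$. By \eqref{chi}, $\chi\le\frac18\sum|\Lambda_{ii}|=O(q)$ on $\mathcal V$. This bounds $\delta_q(K)$ from below. The mirror image gives the upper bound.
\end{proof}

\section{Linear growth}\label{growth}
In this section $\Delta=\Delta_K$ has no root on the unit circle. Then every $Y_n=Y_n(K)$ is a rational homology sphere. Constants depend only on $K$ and on fixed choices.

Cut $D^2$ along a chord which separates $m$ of the arcs $I_1,\dots,I_{m+n}$ from the other $n$. This exhibits $X_{m+n}$ as the union of $X_m$ and $X_n$ along a handlebody $F\times I$. In each of $Y_m$ and $Y_n$, this handlebody is a lift of a bicollar of $F$. So $X_{m+n}$ is obtained from $X_m\natural X_n$ by attaching $2g$ two-handles, where $g$ is the genus of $F$.

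The framed attaching link lies in the connected sum $H$ of the two copies of $F\times I$, slightly enlarged. As a link in $H$ it is independent of $m$ and $n$. The handles form a spin cobordism from $(Y_m\#Y_n,\s_0\#\s_0)$ to $(Y_{m+n},\s_0)$.

\begin{lemma}\label{green}
Fix a framed link $\mathcal J\subset H$ with meridians $\mu_i$. There is a constant $C$ such that for all $m$ and $n$:
\begin{enumerate}
\item the entries of the linking matrix of $\mathcal J$ in $Y_m\#Y_n$ are at most $C$ in absolute value;
\item every $\varphi\in H^1(Y_m\#Y_n-\mathcal J;\R)$ has Thurston norm at most $C\sum_i|\varphi(\mu_i)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Triangulate the exterior of $K$ with $F\times I$ as a subcomplex, and lift the triangulation to the covers. Form the connected sums inside $3$-simplices. Let $\alpha$ be a $1$-cycle in $F\times I$, lifted to the infinite cyclic cover. As $\Delta$ annihilates the Alexander module, $\Delta(t)\alpha=\partial z$ for a finite $2$-chain $z$.

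By hypothesis $1/\Delta$ has a Laurent expansion $\sum b_kt^k$ on the unit circle with $\sum|b_k|<\infty$. The real chain $\sum b_kt^kz$ has finite $\ell^1$-norm and boundary $\alpha$. Its projection to $Y_n$ bounds $\alpha$, and has $\ell^1$-norm bounded independently of $n$.

Subdivide $H$ once and for all, so that $\mathcal J$ and its tubular neighborhood are subcomplexes. Each component $\mathcal J_i$ is homologous in $H$ to a sum of two cycles $\alpha$ as above, one in each summand. So it bounds a real $2$-chain $z_i$ in $Y_m\#Y_n$ of bounded $\ell^1$-norm. Intersecting $z_i$ with fixed push-offs proves part 1.

Discard from $z_i$ the simplices in the tubular neighborhood. What remains is a relative cycle of bounded $\ell^1$-norm in the exterior of $\mathcal J$. These cycles represent the basis of $H^1$ dual to the meridians. The Thurston norm is at most the Gromov norm \cite[Corollary 6.18]{Ga}, and part 2 follows.
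\end{proof}

\begin{proposition}\label{quasi}
The numbers $\delta_{m+n}(K)-\delta_m(K)-\delta_n(K)$ are bounded.
\end{proposition}
\begin{proof}
Let $\Lambda_{m,n}$ be the linking matrix of the attaching link in $Y_m\#Y_n$. Then
$$|\det\Lambda_{m,n}|=\frac{|H_1(Y_{m+n})|}{|H_1(Y_m)|\,|H_1(Y_n)|}.$$
Let $a$ be the leading coefficient of $\Delta$ and let $\omega_j$ be its roots. Fox's formula reads $|H_1(Y_n)|=|a|^n\prod_j|1-\omega_j^n|$. Since no $|\omega_j|$ equals $1$, the ratio of this number to the $n$-th power of the Mahler measure is bounded above and away from zero. So $|\det\Lambda_{m,n}|$ is bounded away from zero. By lemma \ref{green}, the $\Lambda_{m,n}$ lie in a compact set of nondegenerate symmetric matrices.

The group $SL_{2g}(\Z)$ is Zariski dense in $SL_{2g}(\R)$. Hence every nondegenerate symmetric matrix has nonzero leading principal minors in some integral basis. By compactness there are finitely many bases such that each $\Lambda_{m,n}$ has, in one of them, all leading principal minors bounded away from zero. Realize these bases by handle slides in $H$, and apply lemma \ref{green} to the resulting finitely many links.

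Given $m$ and $n$, attach the handles of the appropriate link $\mathcal J$ one at a time. The intermediate manifolds are rational homology spheres. The self-linking number $e$ of $\mathcal J_k$ in the $(k-1)$-st of them is a ratio of consecutive minors, so $|e|$ and $1/|e|$ are bounded.

The class $\varphi$ defining $\|\mathcal J_k\|$ has $\varphi(\mu_k)=1$ and $\varphi(\mu_j)=0$ for $j>k$. The values $\varphi(\mu_j)$ for $j<k$ are determined by the vanishing of $\varphi$ on the first $k-1$ framing curves, and are bounded by Cramer's rule. Dehn filling does not increase the Thurston norm of a class that extends over it. So $\|\mathcal J_k\|$ is bounded by lemma \ref{green}. Now apply lemma \ref{onestep} $2g$ times.
\end{proof}

If $C$ is the bound in proposition \ref{quasi}, then $\delta_n+C$ is subadditive and $\delta_n-C$ is superadditive. By Fekete's lemma $\rho(K)=\lim\delta_n(K)/n$ exists, and $|\delta_n(K)-n\rho(K)|\le C$. As a limit of the homomorphisms $\delta_q/q$, the invariant $\rho$ is a homomorphism. Its nontriviality, the remaining assertion of part 2 of theorem \ref{main}, is shown in section \ref{part2}.

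\section{Examples part 1 - A construction}\label{part1}
Let $|s|_\Z$ denote the distance from $s$ to $\Z$.

\begin{lemma}\label{approx}
A continuous even function $G:\R^r/\Z^r\to\R$ with $G(0)=0$ is a uniform limit of finite sums $\sum_k\alpha_k|\nu_k\cdot\theta|_\Z$, with $\alpha_k\in\Q$ and $\nu_k\in\Z^r$.
\end{lemma}
\begin{proof}
By the Stone-Weierstrass theorem it suffices to treat $1-\cos2\pi s$ with $s=\nu\cdot\theta$. We have $|s|_\Z=\frac2{\pi^2}\sum_{j\text{ odd}}j^{-2}(1-\cos2\pi js)$. M\"obius inversion gives the uniformly convergent series $1-\cos2\pi s=\frac{\pi^2}2\sum_{j\text{ odd}}\mu(j)j^{-2}|js|_\Z$.
\end{proof}

Fix such a $G$. Fix also $D,P\in\Z[t^{\pm1}]$, both invariant under $t\mapsto t^{-1}$, such that $D(1)=1$ and $P$ has even coefficients. Put
$$\lambda=(2-t-t^{-1})P/D.$$
Let $t$ act on $\R^{\Z/q}$ by $(t\theta)_i=\theta_{i+1}$. Since $D(1)=1$, the polynomial $D$ has no zero at a root of unity of prime power order. So $\lambda$ acts as a symmetric matrix. We write $\lambda_I$ for its principal submatrix on $I\subset\Z/q$, and set
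$$\bar G(\theta)=\frac1q\sum_{i\in\Z/q}G(\theta_i,\dots,\theta_{i+r-1}).$$

\begin{proposition}\label{construct}
Given $\epsilon,B>0$, there are a topologically slice knot $K$ with $\Delta_K=D^4$ and an integer $N>0$ with the following property. Let $I\subset\Z/q$, and let $\eta\in\R^{\Z/q}$ be supported on $I$ with $|\langle\eta,\lambda\eta\rangle|\le Bq$. Let $\Theta$ be the set of vectors which agree with $\lambda\eta$ on $I$. Then $\gamma_q=-\delta_q(K)/(4Nq)$ satisfies
\begin{align*}
\gamma_q&\le\sup_\Theta\bar G+\epsilon&&\text{if $\lambda_I$ is positive semidefinite,}\\
\gamma_q&\ge\inf_\Theta\bar G-\epsilon&&\text{if $\lambda_I$ is negative semidefinite.}
\end{align*}
\end{proposition}

\begin{proof}
Choose $G'=\sum_{k=1}^m\alpha_k|\nu_k\cdot\theta|_\Z$ within $\epsilon/2$ of $G$, and let $\nu_k(t)=\sum_{j=0}^{r-1}\nu_{k,j}t^j$. Let $N$ be a positive integer making all $N\alpha_k$ even integers. Below, the constants in $O(q)$ do not depend on $N$.

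\smallskip
\emph{The link.} For $x=(x',x'')$ with $x',x''\in\R^{\Z/q}$, put
$$Q(x)=\tfrac12\langle x,Ax\rangle,\qquad A=\begin{pmatrix}0&D\\D&-PD\end{pmatrix},\qquad\theta=\theta(x)=(1-t)x'.$$
We construct a link $\bar L$ in the complement of an unknot $O$, with components $x',x''$ and $y_k,u_k,z_k,v_k$ for $1\le k\le m$. Its preimage in $Y_q(O)$ will have
\begin{equation}\label{form}
\begin{split}
w=Q(x)+\sum_k\Big(&\langle y_k,u_k-\nu_k(t)\theta\rangle+\langle z_k,v_k-2u_k\rangle\\
&+\tfrac12N\alpha_k\big(4|u_k|^2-|v_k|^2\big)\Big).
\end{split}
\end{equation}
Here the name of a component also denotes the vector of coordinates indexed by its $q$ lifts.

In a ball missing $O$, take a Hopf link $x'\cup x''$ with framings $0$ and $P(1)$, and a $0$-framed unlink $\bigcup y_k$ split from it. With suitable orientations, the linking polynomials of these components in the infinite cyclic cover agree with those required by \eqref{form} at $t=1$.

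We correct them by the method of J. Levine \cite{Le}. Choose a ball which meets $O$ and the link in three parallel arcs, one of them on $O$, and insert the pure braid whose closure is the Borromean rings. If $O$ is ignored, this move is an isotopy. It changes the linking polynomial of the two components involved by $\pm t^j(1-t)$, where the sign and $j$ are at our disposal, and changes no other. If both arcs lie on one component, the conjugate term is added as well. So finitely many moves produce the required polynomials.

Now let $u_k$ be a small meridian of $y_k$, with framing $-4N\alpha_k$. Tie into it a trivial knot drawn as a closed $2$-braid with one crossing, and let $z_k$ be the $0$-framed axis of this braid. Let $v_k$ be a meridian of $z_k$ with framing $N\alpha_k$. With suitable orientations this gives \eqref{form}. Only the framings depend on $N$, and they are all even.

\smallskip
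\emph{The knot.} Surgery on $x'\cup x''$ yields $S^3$ and turns $O$ into a knot $K_0$ with Alexander polynomial $D^2$. The $y_k$ remain an unlink, and have linking number zero with $K_0$. Surgery on $z_k\cup v_k$ inserts full twists in the braid. It turns $u_k$ into a $0$-framed meridian of $y_k$ with a knot $T_k=T_{(2,j_k)}$ tied in, for some odd $j_k$. So surgery on $\bar L$ turns $O$ into the knot $K_1$ obtained from $K_0$ by infection along the $y_k$ with the $T_k$.

By \cite[Proposition 6.1 and Theorem B.1]{HKL}, the complex $CFK^\infty(T_k)$ agrees up to acyclic summands with that of a knot $D_k$, namely a connected sum of copies of the untwisted positive Whitehead double of $T_{(2,3)}$, or the mirror of such a sum. Hence $J_k=-T_k\#D_k$ has $V_0(\pm J_k)=0$.

Tie $J_k$ into $u_k$ as well, and call the resulting knot $K_2$. Applying lemma \ref{tie} to each lift of each $u_k$ gives $\delta_q(K_2)=\delta_q(K_1)$. The knots $T_k\#J_k$ are topologically slice \cite{FQ}, so $K_2$ is topologically concordant to $K_0$. It also has the same Alexander polynomial. Thus $K=K_2\#-K_0$ is topologically slice with $\Delta_K=D^4$. By part 1 of theorem \ref{main}, $\delta_q(K)=\delta_q(K_1)+O(q)$.

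\smallskip
\emph{The estimate.} Take $\Gamma=\Z^\ell$, where $\ell=2q+4mq$. Let $E\subset\R^\ell$ be the subspace on which $u_k=\nu_k(t)\theta$ and $v_k=2u_k$ for all $k$. It is parametrized by $x$ and the $y_k,z_k$, and $w=Q(x)$ on it. Since $4\beta(s)-\beta(2s)=2|s|_\Z$, formula \eqref{chi} gives
\begin{equation}\label{onE}
\chi=Q(x)+Nq\,\bar G'(\theta)+O(q)\qquad\text{on }E.
\end{equation}
The nondegenerate form $w$ vanishes on the half-dimensional subspace $E\cap\{x''=0\}$. Hence $b^+(\Lambda)=b^+(-\Lambda)=q+2mq$. Likewise $Q$ has signature $(q,q)$.

For $\eta'\in\R^{\Z/q}$ define $x_{\eta'}$ by requiring $\langle x_{\eta'},Ax\rangle=\langle\eta',\theta(x)\rangle$ for all $x$. The upper left entry of $A^{-1}$ is $P/D$, so
$$\theta(x_{\eta'})=\lambda\eta',\qquad Q(x_{\eta'})=\tfrac12\langle\eta',\lambda\eta'\rangle.$$

Suppose that $\lambda_I$ is positive semidefinite. Then $Q\ge0$ on the subspace of all $x_{\eta'}$ with $\eta'$ supported on $I$. Enlarge this to a $q$-dimensional subspace on which $Q\ge0$, and let $V$ be its $Q$-orthogonal complement. Then $\dim V=q$, and on $V$ we have $Q\le0$ and $\theta|_I=0$. Moreover $V$ is orthogonal to $x_\eta$. So on $x_\eta+V$ we have $Q\le Bq/2$ and $\theta\in\Theta$.

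Let $\mathcal V\subset E$ be the affine subspace defined by $x\in x_\eta+V$. It has dimension $q+2mq$, and theorem \ref{ineq} together with \eqref{onE} yields
$$-\tfrac14\delta_q(K)\le Nq\sup_\Theta\bar G'+O(q).$$
This gives the first inequality once $N$ is large. The second follows in the same way from the mirror link, for which $w$, $\chi$, $Q$ and $d$ all change sign.
\end{proof}

\section{Examples part 2 - Growth and oscillation}\label{part2}
\subsection{A knot with $\rho\ne0$}
Take $D=1$, $P=-2$, $r=1$ and $G(\theta)=\sin^2\pi\theta$. Then $\lambda$ is negative semidefinite, and we may take $I=\Z/q$. Let $\eta_i=(-1)^i/16$ for $0\le i<q$. Then $(\lambda\eta)_i=\pm\frac12$ for $0<i<q-1$, and $|\langle\eta,\lambda\eta\rangle|\le q$. Proposition \ref{construct} produces a knot with $\Delta_K=1$ and $\gamma_q\ge1-2/q-\epsilon$. For $\epsilon<1$ it has $\rho(K)<0$. This completes part 2 of theorem \ref{main}.

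\subsection{Proof of examples \ref{ex1} and \ref{ex2}}
The idea is to find two arithmetic progressions of lifts, with coprime steps, on both of which $\lambda$ is semidefinite with a sign that depends on $q$. Every translate of one progression meets every translate of the other, so $G$ can be made to tell them apart.

Let $r=ab$. Write a generator of $\Z/r$ multiplicatively as $T=XY$, with $X$ of order $a$ and $Y$ of order $b$. Define $r$-periodic functions $f,\psi:\Z\to\Z$ by the following identities in the group ring:
\begin{align*}
\sum_{k\bmod r}f(k)T^k&=(1-X)(1-Y)(1+T+T^{-1}),\\
\sum_{k\bmod r}\psi(k)T^k&=(1-X)(1-Y)(T-T^{-2}).
\end{align*}
Then $\psi(k)=f(k)-f(k+1)$, the function $\psi$ is odd, $\psi(0)=0$ and $f(0)=2$. As $a,b\ge3$, the terms of the first sum which do not involve $X$ are $2-Y-Y^{-1}$. Those which do not involve $Y$ are $2-X-X^{-1}$.

Consider the rational function
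$$\lambda_0=\sum_{k\ge0}\psi(k)t^k=\frac{\sum_{k=0}^{r-1}\psi(k)t^k}{1-t^r}.$$
It is invariant under $t\mapsto t^{-1}$ because $\psi$ is odd. The factor $(1-X)(1-Y)$ makes the numerator vanish at all $a$-th and $b$-th roots of unity. So $D\lambda_0\in\Z[t^{\pm1}]$, where $D$ is the symmetrized Alexander polynomial of $T_{(a,b)}$.

Suppose that $q$ is prime to $r$, and that for a sign $\varepsilon$
\begin{equation}\label{sign}
\psi(qk)=\varepsilon\psi(k)\qquad\text{for all }k.
\end{equation}
This holds when $q\equiv\varepsilon\pmod r$. If $(a,b)=(3,5)$, expanding the product shows that $\psi(k)=\left(\frac k{15}\right)$. In that case \eqref{sign} holds for every $q$ prime to $15$, with $\varepsilon=\left(\frac q{15}\right)$.

Put $f_q(k)=\varepsilon f(\bar qk)$, where $\bar qq\equiv1\pmod r$. Then $\psi(k)=f_q(k)-f_q(k+q)$. With $F_q=\sum_{k\ge0}f_q(k)t^k$, this says that
$$\lambda_0=(1-t^{-q})F_q+t^{-q}\sum_{k=0}^{q-1}f_q(k)t^k.$$
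The poles of $F_q$ are $r$-th roots of unity other than $1$, because $f_q$ has mean zero. Therefore
\begin{equation}\label{circulant}
\lambda_0(t)=\sum_{k=0}^{q-1}f_q(k)t^k\qquad\text{whenever }t^q=1.
\end{equation}
The same computation with $q=1$ gives $\lambda_0(1)=2$. So $\lambda=2(\lambda_0-t-t^{-1})$ vanishes at $t=1$, and has the form $(2-t-t^{-1})P/D$ required in section \ref{part1}.

Let $I_a$ and $I_b$ be the sets of multiples of $a$ and of $b$ in $\{0,\dots,q-2\}$. No two elements of either set are adjacent in $\Z/q$, so the term $t+t^{-1}$ does not affect $\lambda_{I_a}$ or $\lambda_{I_b}$. By \eqref{circulant}, for $i,j\in I_b$ we get
$$\lambda_{ij}=2\varepsilon\big(2[i\equiv j]-[i\equiv j+q]-[i\equiv j-q]\big),$$
where the congruences are modulo $a$, and a bracket is $1$ if its congruence holds and $0$ otherwise. Thus $\lambda_{I_b}$ is $2\varepsilon$ times the pull-back, under $I_b\to\Z/a$, of the Laplacian of a cycle graph with vertex set $\Z/a$. The same holds with $a$ and $b$ exchanged. In particular both matrices are semidefinite of sign $\varepsilon$.

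Define closed subsets of the torus $\R^r/\Z^r$, whose coordinates are $\theta_0,\dots,\theta_{r-1}$, as follows.
\begin{itemize}
\item $Z_0$ consists of the points with $\theta_j=0$ for all $j$ in some residue class modulo $a$.
\item $Z_1$ consists of the points with $\theta_j=1/a$ for all $j$ in some residue class modulo $b$, together with their negatives.
\end{itemize}
They are disjoint by the Chinese remainder theorem. Choose a continuous even function $G$, with values in $[0,1]$, equal to $0$ on $Z_0$ and to $1$ on $Z_1$. Apply proposition \ref{construct} with $\epsilon/2$ in place of $\epsilon$, and with $B$ as specified below. Let $q$ be large, so that in particular $r/q\le\epsilon/2$.

Taking $I=\emptyset$ shows that $-\epsilon\le\gamma_q\le1+\epsilon$. Here \eqref{sign} is not needed.

If $\varepsilon=1$, take $I=I_a$ and $\eta=0$. For $\theta\in\Theta$, each of the $q-r$ windows $(\theta_i,\dots,\theta_{i+r-1})$ with $0\le i<q-r$ lies in $Z_0$. So $\bar G\le r/q$ on $\Theta$, and $\gamma_q\le\epsilon$.

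If $\varepsilon=-1$, take $I=I_b$. The image of the Laplacian of a cycle consists of all functions with sum zero, and so contains $(\frac1a-1,\frac1a,\dots,\frac1a)$. Hence there is an $\eta$, supported on $\{0,b,\dots,(a-1)b\}$, with $(\lambda\eta)_i\equiv1/a\pmod1$ for all $i\in I_b$. It can be chosen to depend only on $q$ modulo $a$, so $|\langle\eta,\lambda\eta\rangle|$ is at most a constant $B$. For $\theta\in\Theta$ the same $q-r$ windows now lie in $Z_1$. So $\bar G\ge1-r/q$ on $\Theta$, and $\gamma_q\ge1-\epsilon$. This proves both examples. \qed

\section{Linear independence}\label{independence}
\begin{proof}[Proof of theorem \ref{main}, part 3]
For $s\ge1$ put $x=p^{2^s}$ and
$$a_s=x^2-x+1,\qquad b_s=x^4-x^3+x^2-x+1.$$
Both are at least $3$ and divide $x^{15}+1$. They are coprime, since $b_s=x^2a_s-(x-1)$ and $a_s=x(x-1)+1$. If $n$ is an odd multiple of $15\cdot2^j$, it follows that
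$$p^n\equiv-1\pmod{a_jb_j},\qquad p^n\equiv1\pmod{a_sb_s}\quad\text{for }s<j.$$

Fix $k$, and let $K_1,\dots,K_k$ be the knots of example \ref{ex1} for the pairs $(a_s,b_s)$, with a common $\epsilon$. For each $j\le k$, choose a sequence of odd multiples $n$ of $15\cdot2^j$, tending to infinity, along which every $\gamma_{p^n}(K_s)$ converges. Call the limit $\gamma_{js}$.

The matrix $(\gamma_{js})$ is entrywise within $\epsilon$ of an upper triangular matrix with entries in $[0,1]$ and with ones on the diagonal. It is therefore invertible if $\epsilon$ is small in terms of $k$. So no nontrivial real linear combination of the $k$ sequences $\delta_{p^n}(K_s)/p^n$ tends to zero. As $k$ was arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{null}
If $S^3_0(K)$ is smoothly null $\widetilde H$-cobordant, then the numbers $\delta_q(K)$ are bounded.
\end{proposition}
\begin{proof}
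Let $W$ be the null-cobordism, with infinite cyclic cover $\widetilde W$ and $q$-fold cover $W_q$. Unless stated otherwise, homology has rational coefficients. Choose a finite connected $2$-complex in the interior of $\widetilde W$ which carries $H_2(\widetilde W)$, and let $N$ be a regular neighborhood of it. All translates of $N$ carry $H_2(\widetilde W)$, and distant ones are disjoint. So the intersection form of $\widetilde W$ vanishes, and the image of $H_2(N)$ in $H_2(W)$ is isotropic.

Take any spin$^c$-structure on $W$. Its first Chern class is even on the saturation of the image of $H_2(N;\Z)$ in $H_2(W;\Z)/\mathrm{torsion}$. This saturation is a direct summand. We can therefore alter the structure to obtain a $\t$ whose first Chern class vanishes on it. The pull-back of $\t$ to $N$ is then torsion.

Attach a $2$-handle to $W_q$ along the lift of the surgery dual of $K$, so that the resulting manifold $Z_q$ has boundary $Y_q(K)$. Extend the pull-back of $\t$ over the handle. By the definition of $\s_0$, the extension restricts to $\s_0$ on the boundary.

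Let $k$ be the dimension of the kernel of $t^q-1$ on $H_1(\widetilde W)$. The Wang sequence shows that $W_q$ has Euler characteristic zero and $b_1(W_q)=k+1$. It also shows that the image $\mathcal I$ of $H_2(\widetilde W)$ has codimension $k$ in $H_2(W_q)=H_2(Z_q)$. Thus $Z_q$ has Euler characteristic one and $b_1=b_3=k$, whence $b_2(Z_q)=2k$. The intersection form of $Z_q$ is nondegenerate.

For large $q$, the manifold $N$ embeds in $Z_q$ and carries $\mathcal I$. So $\mathcal I$ is isotropic of half dimension, and $\mathcal I^\perp=\mathcal I$. Classes in the complement of $N$ lie in $\mathcal I^\perp$. This complement is therefore a cobordism with vanishing intersection form between $Y_q(K)$ and the fixed connected manifold $\partial N$. Part 3 of theorem \ref{dprops} now bounds $\delta_q(K)$.
\end{proof}

\begin{proof}[Proof of corollary \ref{kaw}]
The $0$-surgery on a topologically slice knot bounds the exterior of a locally flat slice disk, and so is trivial in $\Omega^{top}$. By proposition \ref{null}, the sequence $(\delta_{2^n}(K)/2^n)_n$, taken modulo sequences tending to zero, depends only on the class of $S^3_0(K)$ in $\Omega$. By part 3 of theorem \ref{main}, the topologically slice knots thus generate a subgroup of $\Omega$ of infinite rank.
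\end{proof}

\end{document}
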